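\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dl}{\mathbf{0}}
\newcommand{\emp}{\mathbf{1}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\gc}{\mathbin{:\rightarrow}}
\newcommand{\sig}{\mathbin{{}^{\wedge\!\blacktriangle}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\acc}{{\downarrow}}
\newcommand{\init}{{\uparrow}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\code}[1]{\llbracket #1\rrbracket}
\newcommand{\eff}{\mathit{effect}}
\newcommand{\st}{\mathit{stack}}
\newcommand{\push}{\mathit{push}}

\title{A Short Proof of the Correspondence between Pushdown Automata
and Sequential Specifications in Bisimulation Semantics}
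\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a theorem of Baeten, Carissimo and Luttik, pushdown automata
define the same processes, modulo strong bisimilarity, as finite guarded
recursive specifications with sequencing, signals and conditions. Their
argument passes through an equational theory and a series of normal forms.
Costa Martins recently found errors in the constructions, and recovered a
correspondence modulo branching bisimilarity for a modified calculus.

We give a short, self-contained proof of the original theorem, for the
original calculus and strong bisimilarity. A single congruence of finite
index takes the place of the axioms and normal forms. We also show that the
standing assumption of the theorem, that every action resets the valuation,
cannot be dropped.
\end{abstract}

\section{Introduction}

Students of computer science learn early on that pushdown automata and
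context-free grammars describe the same languages. A language, however, does
not tell us which choices a machine offers while it is running. To account for
interaction, one replaces language equivalence by bisimilarity and reads a
grammar as a recursive specification in a process algebra. The classical
theorem then has to be proved anew, and its truth depends on the algebra.

Baeten, Luttik and Yang \cite{BLY17} proposed an algebra with a
\emph{sequencing} operator, which starts its second argument only when the
first accepts and has no steps left. Baeten, Carissimo and Luttik \cite{BCL23}
showed that sequencing does not suffice to specify all pushdown automata, and
added the signals and conditions of \cite{BB97}. Their main theorem says that
guarded specifications over the resulting calculus define exactly the
processes of pushdown automata, modulo strong bisimilarity. It is stated under
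the standing assumption of the \emph{reset property}: every action sets all
propositional variables to true.

The harder direction leads from specifications to automata. In \cite{BCL23} it
relies on a head normal form theorem derived from an axiomatisation, on
Greibach normal form, and on the acceptance irredundant normal form of
\cite{BLB19}. It ends with an appeal to the construction for the calculus
without signals, which needs one more transformation, separating
non-acceptance from acceptance. Baeten and Luttik \cite{BL24} later simplified
the calculus. Costa Martins \cite{CM26} found errors in the constructions of
these papers. For a third calculus, TSVP, he repairs both directions using
equational reasoning and internal steps, and obtains a correspondence modulo
\emph{branching} bisimilarity. He suggests that no strong correspondence can
be established, and leaves it open whether TSVP and pushdown automata really
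differ modulo strong bisimilarity.

In this paper, we prove the theorem of \cite{BCL23} as it was stated, directly
from the operational rules. The specification is not transformed in any way,
and no internal steps are added. We read a state as a word of subexpressions
of the specification. The difficulty is that one step may skip arbitrarily
many letters of this word, while an automaton pops just one symbol. Our main
observation is that, under the reset property, every transition after the
first is also a step under the all-true valuation. So it is known in advance
which letters will be skipped, and they need not be put on the stack. Their
remaining influence is captured by a congruence of finite index. Without the
reset property the theorem is false, and our counterexample also answers the
question of \cite{CM26}.

We use several ideas that are not new. Passing the control state as a signal
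is the idea of \cite{BCL23}. Keeping the top of the stack in the finite
control is folklore, and so is obtaining a congruence from the transition
monoid of a finite automaton. Annotating stack symbols with finite information
about the stack below them is a standard technique, see e.g.\ \cite{EKS03}; a
related annotation tracks acceptance in \cite{BLY17}. The counterexample and
its counting argument are modelled on the classical ones that separate
deterministic context-free languages from real-time recognition, cf.\
\cite{GG66,Ros67}. No result from the literature is used in the proof of the
correspondence.

\section{Preliminaries}

Let $\mathcal{A}$ be a set of actions, and let
$\mathcal{A}_\tau=\mathcal{A}\cup\{\tau\}$. We treat $\tau$ like any other
action.

\begin{defi}
A \emph{process graph} consists of a set of states, transitions
$s\step{a}s'$ with $a\in\mathcal{A}_\tau$, a predicate $s\acc$ of
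\emph{acceptance}, and a root state. A \emph{bisimulation} between two process
graphs is a relation between their states such that, whenever $s$ is related
to $t$, we have $s\acc$ iff $t\acc$, and each transition of either state is
matched by an equally labelled transition of the other, with related targets.
Two graphs \emph{define the same process} if some bisimulation relates their
roots.
\end{defi}

\section{Pushdown Automata}

We use the automata of \cite{BCL23}. They accept by final state and can test
whether the stack is empty.

\begin{defi}
A \emph{pushdown automaton} has a finite set $\mathcal{S}$ of states, an
initial state $\init$, a set of final states, a finite data alphabet
$\mathcal{D}$, and finitely many transitions $s\step{a[d/y]}t$, where
$s,t\in\mathcal{S}$, $a\in\mathcal{A}_\tau$,
$d\in\mathcal{D}\cup\{\epsilon\}$ and $y\in\mathcal{D}^*$.

The states of its process graph are the \emph{configurations}
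$(s,z)\in\mathcal{S}\times\mathcal{D}^*$. The root is $(\init,\epsilon)$, and
$(s,z)\acc$ iff $s$ is final. The transitions are
\[
 (s,dz)\step{a}(t,yz)\ \text{ for } s\step{a[d/y]}t \text{ with } d\in\mathcal{D},
 \qquad
 (s,\epsilon)\step{a}(t,y)\ \text{ for } s\step{a[\epsilon/y]}t .
\]
\end{defi}

\section{Signals and conditions}

We recall the calculus of \cite[Section 7]{BCL23}. Its \emph{expressions} are
given by
\[
 p ::= \dl \mid \emp \mid a.p \mid p+p \mid p\seq p \mid \mathit{NA}(p)
       \mid \phi\gc p \mid \phi\sig p \mid X .
\]
Here $a\in\mathcal{A}_\tau$, $\phi$ is a proposition over a set of
propositional variables, and $X$ is one of finitely many \emph{identifiers}.
In $\phi\gc p$ the proposition is a \emph{condition}, and in $\phi\sig p$ it
is a \emph{signal}. An empty sum is $\dl$. A \emph{specification} $\Delta$
gives an equation $X\defeq\Delta(X)$ for each identifier, and designates an
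\emph{initial} identifier. It is \emph{guarded} if, in the right-hand sides,
identifiers occur only under action prefixes. We consider guarded
specifications only.

A \emph{valuation} $v$ assigns truth values to the variables, and hence to all
propositions. An action $a$ changes $v$ into $\eff(a,v)$. The function $\eff$
has the \emph{reset property} if its value is always $\top$, the valuation
that makes every variable true.

The operational rules define when $p$ is \emph{consistent at} $v$, written
$C_v(p)$, when $p$ \emph{accepts at} $v$, written $p\acc_v$, and when $p$ has
a \emph{$v$-step} $p\step{a}_v r$. In \cite{BCL23} such a step is written
$\langle p,v\rangle\step{a}\langle r,v'\rangle$, where $v'=\eff(a,v)$.
Table~\ref{tab:sos} collects the rules for all operators but sequencing. An
identifier $X$ has the consistency, acceptance and steps of $\Delta(X)$.

\begin{table}[htb]
\centering\small
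\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & is consistent at $v$ & accepts at $v$ & has a step $\step{a}_v r$\\ \hline
$\dl$ & always & never & never\\
$\emp$ & always & always & never\\
$b.p$ & always & never & $a=b$, $r=p$ and $C_{v'}(p)$\\
$p+q$ & $C_v(p)$ and $C_v(q)$ & $p\acc_v$ and $C_v(q)$, or
      & $p\step{a}_v r$ and $C_v(q)$, or\\
      & & $q\acc_v$ and $C_v(p)$ & $q\step{a}_v r$ and $C_v(p)$\\
$\mathit{NA}(p)$ & $C_v(p)$ & never & $p\step{a}_v r$\\
$\phi\gc p$ & $C_v(p)$ & $v(\phi)$ and $p\acc_v$
      & $v(\phi)$ and $p\step{a}_v r$\\
$\phi\sig p$ & $v(\phi)$ and $C_v(p)$ & $v(\phi)$ and $p\acc_v$
      & $v(\phi)$ and $p\step{a}_v r$
\end{tabular}
\caption{Operational semantics, with $v'=\eff(a,v)$.}\label{tab:sos}
\end{table}

Call $p$ \emph{idle at} $v$ if $p\acc_v$ and $p$ has no $v$-step. The rules
for sequencing amount to the following.
\begin{enumerate}
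\item[(S1)] $(p\seq q)\acc_v$ iff $p\acc_v$ and $q\acc_v$.
\item[(S2)] If $p\acc_v$, then $C_v(p\seq q)$ iff $C_v(q)$. Otherwise,
  $C_v(p\seq q)$ iff $C_v(p)$.
\item[(S3)] $p\seq q\step{a}_v r$ iff either $r=p'\seq q$ with
  $p\step{a}_v p'$ and $C_{v'}(r)$, or $p$ is idle at $v$ and
  $q\step{a}_v r$.
\end{enumerate}

Give $\dl$, $\emp$ and $a.p$ \emph{height} zero. Let any other operator add
one to the greatest height of its arguments, and let $X$ be one higher than
$\Delta(X)$. Heights are well defined because $\Delta$ is guarded. The clauses
above define consistency and acceptance by recursion on height, and then the
steps by a second such recursion.

The process graph retains the behaviour on which all consistent valuations
agree.

\begin{defi}\label{def:graph}
Let $p$ be consistent at some valuation. There is a \emph{transition}
$p\step{a}r$ if $p\step{a}_v r$ for all $v$ with $C_v(p)$, and $p\acc$ holds
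if $p\acc_v$ for all $v$ with $C_v(p)$. The process graph of a specification
has these transitions and this acceptance predicate, and the initial
identifier as its root.
\end{defi}

Expressions that are consistent nowhere are excluded in \cite{BCL23}. We give
them no transitions and no acceptance. Throughout, a \emph{step} depends on a
valuation, and a \emph{transition} does not.

A transition requires the same target under all consistent valuations. For
this reason, an argument by normal forms would need more than the axioms of
\cite{BCL23}.

\begin{exa}
These axioms equate $a.\emp$ with
$(P\gc a.\emp)+(\neg P\gc a.(\emp+\emp))$. Yet the first expression has a
transition, and the second has none.
\end{exa}

We shall therefore take expressions exactly as they are, brackets included.
For a word $w=q_1\cdots q_n$ of expressions, we write
\[
 p\seq w=(\cdots((p\seq q_1)\seq q_2)\cdots)\seq q_n ,
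 \qquad p\seq\epsilon=p .
\]
Thus $(p\seq u)\seq w$ and $p\seq uw$ are the same expression.

\begin{lem}\label{lem:basic}
For every expression $p$ and valuation $v$:
\begin{enumerate}
\item If $p\acc_v$, then $C_v(p)$.
\item There are finitely many steps $p\step{a}_v r$, and in each of them $r$
  is consistent at $\eff(a,v)$.
\item Let all letters of $w$ be consistent at all valuations. Then
  $C_v(p\seq w)$ iff $C_v(p)$. If $p$ has a $v$-step, then the $v$-steps of
  $p\seq w$ are precisely $p\seq w\step{a}_v r\seq w$ for $p\step{a}_v r$.
\end{enumerate}
\end{lem}
\begin{proof}
Items 1 and 2 follow by induction on height. For item~2, note that a new
target is created only by a prefix or by the first alternative of (S3), and
both require it to be consistent.

For item~3 it suffices to append one letter $q$. The claim about consistency
follows from (S2) and item~1. Together with item~2, it shows that $r\seq q$ is
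consistent at $\eff(a,v)$ whenever $p\step{a}_v r$. So the first alternative
of (S3) applies to every step of $p$. The second does not apply, since $p$ is
not idle.
\end{proof}

\section{The correspondence}

In this section, $\eff$ has the reset property, as in \cite{BCL23}. In
particular, the target of every step is consistent at $\top$.

We begin with the direction from automata to specifications. The construction
of \cite{BCL23} represents each stack symbol by an identifier and the control
state by a signal. This needs an adjustment.

\begin{exa}
Take an automaton with one state, which is final, and the single transition
$\init\step{a[\epsilon/d]}\init$. It executes $a$ just once. The identifier
for $d$ accepts and has no steps, so sequencing skips it, and the
specification executes $a$ again.
\end{exa}

The remedy is to put the top of the stack in the signal as well. If the
automaton is stuck, then all identifiers see this.

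\begin{thm}\label{thm:tospec}
The process of any pushdown automaton is defined by a guarded specification
with signals and conditions.
\end{thm}
\begin{proof}
Let $\mathcal{D}'=\mathcal{D}\cup\{\bot\}$, with $\bot$ a new symbol. The
\emph{rules} of the automaton are the tuples $(s,a,d,y,t)$ for
$s\step{a[d/y]}t$ with $d\in\mathcal{D}$, and $(s,a,\bot,y\bot,t)$ for
$s\step{a[\epsilon/y]}t$. Append $\bot\bot$ to the stack of every
configuration. Then each configuration has the form $(s,dez)$ with
$d,e\in\mathcal{D}'$, and its transitions are $(s,dez)\step{a}(t,yez)$ for the
rules $(s,a,d,y,t)$.

Take a variable $P_{s,d}$ for all $s\in\mathcal{S}$ and $d\in\mathcal{D}'$,
and an identifier $X_e$ for all $e\in\mathcal{D}'$. For $z=e_1\cdots e_n$, let
$\alpha_z$ be the word $X_{e_1}\cdots X_{e_n}$. Define
\begin{align*}
 \code{s,dz} &= (P_{s,d}\sig\emp)\seq\alpha_z ,\\
 X_e &\defeq \sum_{s\text{ final},\ d\in\mathcal{D}'} (P_{s,d}\gc\emp)
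      \;+\sum_{\text{rules }(s,a,d,y,t)} (P_{s,d}\gc a.\code{t,ye}) .
\end{align*}
These equations are guarded, and each $X_e$ is consistent at all valuations.
By Lemma~\ref{lem:basic}(3), $\code{s,dz}$ is consistent at $v$ iff
$v(P_{s,d})$ is true; in particular, it is consistent at $\top$. So the
$v$-steps of $X_e$ are $X_e\step{a}_v\code{t,ye}$, for the rules $(s,a,d,y,t)$
with $v(P_{s,d})$ true.

Consider $p=\code{s,dez}$, and let $v_0$ make only $P_{s,d}$ true. Then $p$ is
consistent at $v_0$. If $s$ is final, then $p$ accepts wherever it is
consistent. If not, then $p$ does not accept at $v_0$. So $p\acc$ iff $s$ is
final.

Suppose there is no rule for $s$ and $d$. Then no letter of $\alpha_{ez}$ has
a $v_0$-step, so $p$ has no $v_0$-step and hence no transition.

Suppose there is such a rule, and let $C_v(p)$. Then $P_{s,d}\sig\emp$ is idle
at $v$, and $X_e$ has a $v$-step. By (S3) and Lemma~\ref{lem:basic}(3), the
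$v$-steps of $p$ are
\[
 p\step{a}_v\code{t,ye}\seq\alpha_z=\code{t,yez}
 \qquad\text{for the rules } (s',a,d',y,t) \text{ with } v(P_{s',d'})
 \text{ true}.
\]
The rules for $s$ and $d$ contribute for every such $v$, and they are the only
ones that contribute for $v_0$. So they give exactly the transitions of $p$.

Hence relating each configuration $(s,dez)$ to $\code{s,dez}$ is a
bisimulation. Finally, add an initial identifier with a summand
$a.\code{t,y\bot\bot}$ for each $\init\step{a[\epsilon/y]}t$, and a summand
$\emp$ if $\init$ is final. It has the same transitions and acceptance as
$\code{\init,\bot\bot}$.
\end{proof}

For the other direction, fix a guarded specification $\Delta$. We discard the
actions and variables that do not occur in it, so that there are finitely many
actions and valuations. Let $\Gamma$ be the finite set consisting of the
identifiers and all subexpressions of right-hand sides. We call its elements
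\emph{letters}.

For a nonempty word $x=qw$ over $\Gamma$, put $\overline{x}=q\seq w$. Note that
$\overline{x}\seq w'=\overline{xw'}$. By (S1)--(S3), $q$ and $\emp\seq q$ have
the same consistency, acceptance and steps, with identical targets, and
appending letters preserves this. So
\begin{equation}\label{eq:pad}
 \overline{x}\text{ and }\emp\seq x\text{ have the same consistency,
 acceptance and transitions.}
\end{equation}

Every step of a letter has a target $\overline{x}$ with $x\in\Gamma^+$, by
induction on height. Indeed, the target of $a.p$ is the letter $p$. A target
of $p\seq q$ is a target of $q$, or is $\overline{x}\seq q=\overline{xq}$ for
a target $\overline{x}$ of $p$. In the other cases, targets are inherited. Let
$F$ be the set of all subexpressions of targets of steps of letters, and let
\[
 \mathcal{X}=\{x\in\Gamma^+\mid\overline{x}\in F\}.
\]
The set $F$ is finite by Lemma~\ref{lem:basic}(2). So is $\mathcal{X}$, as the
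length of $x$ is at most the size of $\overline{x}$.

From now on, \emph{idle} means idle at $\top$. The next lemma says that a
transition drops the leading idle letters and rewrites the letter after them.

\begin{lem}\label{lem:idle}
Let $W\in\Gamma^*$, and let $\emp\seq W$ be consistent at $\top$. If all
letters of $W$ are idle, then $\emp\seq W$ has no transitions. Otherwise, write
$W=uqw$, where $q$ is the first letter that is not idle. Then every transition
of $\emp\seq W$ has a target $\overline{xw}$ with $x\in\mathcal{X}$.
\end{lem}
\begin{proof}
We first show that $p\seq p'$ is idle iff both $p$ and $p'$ are. If both are
idle, use (S1) and (S3). Conversely, let $p\seq p'$ be idle, so that $p$ and
$p'$ accept at $\top$. If $p\step{a}_\top r$, then $r$ and $p'$ are consistent
at $\top$ by Lemma~\ref{lem:basic}. By (S2), so is $r\seq p'$, and thus
$p\seq p'$ would have a $\top$-step. So $p$ is idle. Then every $\top$-step of
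$p'$ is one of $p\seq p'$, so $p'$ is idle too.

It follows that $\emp\seq U$ is idle iff all letters of $U$ are. Since
$\emp\seq W$ is consistent at $\top$, its transitions are $\top$-steps. This
settles the first case. In the second case, $\emp\seq u$ is idle, so the
$\top$-steps of $\emp\seq uq$ are those of $q$. For no prefix $w_1$ of $w$ is
$\emp\seq uqw_1$ idle. Hence, by (S3), every $\top$-step of $\emp\seq uqw$ has
a target $r\seq w$ with $q\step{a}_\top r$. Here $r=\overline{x}$ for some
$x\in\mathcal{X}$.
\end{proof}

We cannot simply delete the idle letters, since they help to decide which
$\top$-steps are transitions.

\begin{exa}
The expression $q=(P\gc\emp)+(\neg P\gc a.\emp)$ is idle. Still,
$q\seq a.\emp$ has no transition: its step leads to $\emp$ when $P$ is true,
and to $\emp\seq a.\emp$ when $P$ is false. On the other hand, if
$Y\defeq a.(\emp\seq Y)$, then $q\seq Y\step{a}\emp\seq Y$. This transition
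comes from $Y$ when $P$ is true, and from $q$ when $P$ is false.
\end{exa}

A finite amount of information suffices to decide such matters.

\begin{lem}\label{lem:cong}
There is a congruence $\equiv$ of finite index on the monoid $\Gamma^*$ such
that, whenever $U\equiv U'$, $w\equiv w'$ and $r\in F$:
\begin{enumerate}
\item $(\emp\seq U)\acc$ iff $(\emp\seq U')\acc$;
\item $\emp\seq Uw\step{a}r\seq w$ iff $\emp\seq U'w'\step{a}r\seq w'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa(p)$ record the valuations at which $p$ is consistent, those at
which it accepts, whether $p\in F$, and if so, $p$ itself. Then $\kappa$ takes
finitely many values, and
\begin{equation}\label{eq:kappa}
 \text{if } f\in F,\text{ then } p=f \text{ iff } \kappa(p)=\kappa(f).
\end{equation}
Moreover, $\kappa(p\seq q)$ is determined by $\kappa(p)$ and $q$. This follows
from (S1), (S2) and the fact that $p\notin F$ implies $p\seq q\notin F$.

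For expressions $p$ and $r$, define
\[
 \theta(p,r)=\Bigl(\kappa(p),\ \kappa(r),\
   \bigl\{(v,a,\kappa(p'),[p'=r])\bigm| p\step{a}_v p'\bigr\}\Bigr),
\]
where $[p'=r]$ is the truth value of $p'=r$. Then $\theta$ also takes finitely
many values. By Definition~\ref{def:graph}, $\theta(p,r)$ determines whether
$p\acc$ and whether $p\step{a}r$.

We claim that $\theta(p\seq q,r\seq q)$ is determined by $\theta(p,r)$ and the
letter $q$. We have seen this for the first two components. For the third,
consider the two alternatives of (S3).
\begin{itemize}
\item A step $p\step{a}_v p'$ contributes $(v,a,\kappa(p'\seq q),[p'=r])$,
  provided that $p'\seq q$ is consistent at $\top$. Both this tuple and the
  proviso are determined by $q$ and $(v,a,\kappa(p'),[p'=r])$.
\item If $p$ is idle at $v$, which can be read off from $\theta(p,r)$, then a
  step $q\step{a}_v f$ contributes $(v,a,\kappa(f),[f=r\seq q])$. As $f\in F$,
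  the last entry is determined by $f$ and $\kappa(r\seq q)$, by
  \eqref{eq:kappa}.
\end{itemize}

So every word $w$ induces a map $\theta(p,r)\mapsto\theta(p\seq w,r\seq w)$ on
the finite set of values of $\theta$, and concatenation corresponds to
composition. Let $w\equiv w'$ if the two words induce the same map. This is a
congruence of finite index.

Now let $U\equiv U'$. Then
$\theta(\emp\seq U,\emp\seq U)=\theta(\emp\seq U',\emp\seq U')$, which gives
item~1. For $r\in F$, the entry $[p'=r]$ can be computed from $\kappa(p')$ by
\eqref{eq:kappa}, so $\theta(p,r)$ is determined by $\theta(p,p)$ and $r$.
Hence $\theta(\emp\seq U,r)=\theta(\emp\seq U',r)$. Applying the common map of
$w$ and $w'$ gives
$\theta(\emp\seq Uw,r\seq w)=\theta(\emp\seq U'w',r\seq w')$, and item~2
follows.
\end{proof}

Our automaton keeps only the letters that are not idle on its stack. Each of
them carries a finite description of the word that follows it.

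\begin{thm}\label{thm:topda}
The process of any guarded specification with signals and conditions is
defined by a pushdown automaton.
\end{thm}
\begin{proof}
For $w\in\Gamma^*$, let the \emph{label} $\lambda(w)$ be the pair consisting
of the $\equiv$-class of $w$ and the $\equiv$-class of the longest prefix of
$w$ made up of idle letters. There are finitely many labels. Since $\equiv$ is
a congruence, $\lambda(qw)$ is determined by $q$ and $\lambda(w)$. Define
\[
 \st(\epsilon)=\epsilon,\qquad
 \st(qw)=\begin{cases}
   \st(w) & \text{if $q$ is idle,}\\
   (q,\lambda(w))\,\st(w) & \text{otherwise.}
 \end{cases}
\]
By induction on $x$, the label $\lambda(xw)$ depends only on $x$ and
$\lambda(w)$, and
\[
 \st(xw)=\push(x,\lambda(w))\,\st(w)
\]
for a word $\push(x,\lambda(w))$ that also depends only on $x$ and
$\lambda(w)$.

Let $Z$ be the initial identifier. The states of the automaton are the labels
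and a new initial state $\init$. Its data symbols are the pairs of a letter
and a label. The state $\init$ is final iff $Z\acc$. The state $\lambda(W)$ is
final iff $(\emp\seq W)\acc$; this is well defined by Lemma~\ref{lem:cong}(1).
The transitions are
\begin{align*}
 \init&\step{a[\epsilon/\st(x)]}\lambda(x)
   &&\text{if } Z\step{a}\overline{x},\\
 \lambda(uqw)&\step{a[(q,\lambda(w))/\push(x,\lambda(w))]}\lambda(xw)
   &&\text{if } \emp\seq uqw\step{a}\overline{xw},
\end{align*}
where $x\in\mathcal{X}$, $u$ is a word of idle letters, $q$ is a letter that
is not idle, and $w\in\Gamma^*$. As there are finitely many labels, letters,
actions and words in $\mathcal{X}$, this is a finite set of transitions.

Relate $Z$ to $(\init,\epsilon)$, and relate $\overline{W}$ to
$(\lambda(W),\st(W))$ for every $W\in\Gamma^+$ such that $\overline{W}$ is
consistent at $\top$. We check that this is a bisimulation. The condition on
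consistency holds for the target of every transition, by
Lemma~\ref{lem:basic}(2). Acceptance agrees, by \eqref{eq:pad} and the choice
of final states. The transitions of $Z$ and $(\init,\epsilon)$ match, because
$Z$ is a letter and so each of its targets is $\overline{x}$ for some
$x\in\mathcal{X}$.

Now consider $\overline{W}$, which by \eqref{eq:pad} has the transitions of
$\emp\seq W$. If all letters of $W$ are idle, then it has none, by
Lemma~\ref{lem:idle}. Neither has the configuration, whose stack is empty.
Otherwise, write $W=uqw$ as in that lemma, so that
$\st(W)=(q,\lambda(w))\,\st(w)$.

A transition of $\overline{W}$ leads to some $\overline{xw}$ with
$x\in\mathcal{X}$. By construction, the automaton can match it, and reaches
$(\lambda(xw),\st(xw))$.

Conversely, a transition of the automaton that applies to
$(\lambda(W),\st(W))$ stems from a transition
$\emp\seq u'qw'\step{a}\overline{xw'}$, where $u'$ consists of idle letters,
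$\lambda(u'qw')=\lambda(uqw)$ and $\lambda(w')=\lambda(w)$. The last equality
shows that the automaton reaches $(\lambda(xw),\st(xw))$. The two equalities
also give $u'\equiv u$ and $w'\equiv w$. Lemma~\ref{lem:cong}(2), with $U=uq$,
$U'=u'q$ and $r=\overline{x}$, now yields the matching transition
$\emp\seq uqw\step{a}\overline{xw}$.
\end{proof}

Theorems~\ref{thm:tospec} and~\ref{thm:topda} together are the main theorem of
\cite{BCL23}.

\section{The reset property}

The reset property ensured that idleness at one valuation, $\top$, tells us
which letters are skipped. With other effect functions, a signal can decide
whether a long block of letters is executed or skipped. A pushdown automaton
cannot keep up with this.

\begin{thm}\label{thm:noreset}
There are an effect function and a guarded specification whose process is not
defined by any pushdown automaton.
\end{thm}
\begin{proof}
Take actions $a,b,c,d$ and one variable $P$. Let $c$ make $P$ true, and let
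all other actions make it false. Write $p_+=P\sig\emp$ and
$p_-=\neg P\sig\emp$, and consider the following equations, with $Z$ initial:
\[
 Z\defeq a.(Z\seq A)+b.(Z\seq B)+c.p_+,\qquad
 A\defeq (P\gc\emp)+(\neg P\gc a.p_-),\qquad
 B\defeq c.p_+ + d.p_- .
\]
Let $w\in\{A,B\}^*$. By Lemma~\ref{lem:basic}(3), $Z\seq w$ is always
consistent, $p_+\seq w$ is consistent iff $P$ is true, and $p_-\seq w$ is
consistent iff $P$ is false. Furthermore, $A$ is idle at the valuation that
makes $P$ true. By (S3) and the same lemma, the following is a complete list
of the transitions of the expressions shown, and $p_-$ has none:
\begin{align*}
 Z\seq w&\step{a}Z\seq Aw, & Z\seq w&\step{b}Z\seq Bw,
   & Z\seq w&\step{c}p_+\seq w,\\
 p_+\seq A^iBw&\step{c}p_+\seq w, & p_+\seq A^iBw&\step{d}p_-\seq w
   & &(i\geq0),\\
 p_-\seq Aw&\step{a}p_-\seq w, & p_-\seq Bw&\step{c}p_+\seq w,
   & p_-\seq Bw&\step{d}p_-\seq w .
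\end{align*}
For $i_1,\dots,i_k\in\{1,\dots,k\}$, the state
$p_+\seq BA^{i_1}\cdots BA^{i_k}$ is reachable from $Z$. For $1\leq j\leq k$,
it can execute the sequence $c^{j-1}da^m$ iff $m\leq i_j$. So these $k^k$
states have pairwise different sets of executable sequences of length at most
$2k$.

In a pushdown automaton, each transition removes at most one stack symbol. The
sequences of length at most $2k$ that $(s,z)$ can execute therefore depend
only on $s$ and the first $2k$ symbols of $z$ (all of $z$, if it is shorter).
This allows at most $|\mathcal{S}|\,(|\mathcal{D}|+1)^{2k}$ different sets,
which is less than $k^k$ for large $k$. But if the automaton defined the same
process as $Z$, then each of our $k^k$ states would be bisimilar to a
configuration, and bisimilar states execute the same sequences.
\end{proof}

The example carries over to TSVP \cite[Section 3]{CM26}. There, signals and
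conditions are \emph{attributes}. A sequencing has the attribute of its first
argument, and its second argument must have none. The transitions of an
expression are its steps under its own attribute, and acceptance and steps of
a consistent sequencing obey (S1) and (S3), with attributes in place of
valuations. If we replace $P$ and $\neg P$ by two different attributes, we
obtain the same list of transitions. So TSVP defines a process that no pushdown
automaton defines modulo strong bisimilarity. This answers the question raised
in \cite[Section 6]{CM26}.

\section{Conclusion}

We have proved the theorem of \cite{BCL23} in its original setting, that of
strong bisimilarity and an effect function with the reset property.

\medskip
\noindent\fbox{\parbox{.97\textwidth}{Pushdown automata and finite guarded
recursive specifications with actions, choice, sequencing, signals and
conditions define the same processes.}}
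\medskip

One direction passes the control state and the top of the stack as a signal.
The other leaves the idle letters off the stack and remembers only their
congruence classes. Neither needs an equational theory or a normal form.
Theorem~\ref{thm:noreset} shows why the original calculus and TSVP behave
differently: in the former, the reset property fixes in advance which letters
are skipped, while in the latter this can depend on the value that is passed.

\end{document}
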